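\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\poly}{\mathbb{C}[z_1,\ldots,z_d]}

\begin{document}

\title{\bf A short proof of the polydisc version of Arveson's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang and Zhao that determines the essentially normal homogeneous quotient modules over the polydisc. Both directions come from restricting the ideal to the faces of the boundary, and one argument covers the Hardy module and the weighted Bergman modules.
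\end{abstract}

\bigskip
\noindent{\bf 2020 MSC}. 47A13, 46H25

\bigskip
\noindent{\bf Key Words}. Essential normality, quotient module, polydisc, boundary face, Toeplitz algebra

\section{Introduction}

Let $\D$ be the open unit disc and $\T$ the unit circle. Fix a real number $\nu\geq1$, and let $\cH=\cH(\D^d)$ be the Hilbert space with reproducing kernel
$$K_\lambda(z)=\prod_{i=1}^d(1-\bar\lambda_iz_i)^{-\nu},\qquad \lambda,z\in\D^d.$$
For $\nu=1$ this is the Hardy space $H^2(\D^d)$. For $\nu=s+2>1$ it is the Bergman space $A_s^2(\D^d)$ of the weight $\prod_i(1-|z_i|^2)^s$, up to a constant factor in the norm.

An ideal $I\subset\poly$ has a zero variety $Z(I)\subset\C^d$ and a closure $[I]\subset\cH$. A polynomial $f$ acts on the quotient module $\cN=[I]^\perp$ by the compressed multiplication $S_f=P_\cN M_f|_\cN$. The map $f\mapsto S_f$ is multiplicative, and $S_f^*=M_f^*|_\cN$. One calls $\cN$ essentially normal if every $[S_{z_i}^*,S_{z_j}]$ is compact.

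Over the unit ball, Arveson \cite{Ar} conjectured that homogeneity of $I$ is enough for essential normality, and proofs have recently been announced in \cite{BD,DFT}. Over the polydisc it is far from enough. After the early examples of Douglas and Misra \cite{DM} and Clark \cite{Cla}, the homogeneous case was settled by Guo and Wang \cite{GW} for $d=2$. Wang and Zhao then treated distinguished varieties in every dimension \cite{WZ1}, and finally arbitrary homogeneous ideals \cite{WZ2}. The aim of the present paper is a simpler proof of this last result.

To state it, for $u\in\partial\D^d$ put
$$V_u=\{\lambda u:\lambda\in\D\},\qquad \Lambda(u)=\{i:|u_i|=1\},$$
and write $z_\Lambda=(z_i)_{i\in\Lambda}$ for $\Lambda\subset\{1,\ldots,d\}$. The next two notions are from \cite{WZ2}.

\medskip
\noindent{\bf Condition A.} {\it The set $Z(I)\cap\D^d$ is a finite union of distinct discs $V_{u_1},\ldots,V_{u_m}$, and whenever $i\neq j$ and $\Lambda(u_i)=\Lambda(u_j)=\Lambda$, the vectors $(u_i)_\Lambda$ and $(u_j)_\Lambda$ are linearly independent.}

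\begin{defi}
Suppose $Q$ is a homogeneous ideal with $Z(Q)=\C u$, where $u\in\partial\D^d$. Put
$$J_u=\big(\bar u_iz_i-\bar u_jz_j:i,j\in\Lambda(u)\big).$$
We call $Q$ essentially quasi-prime if $\dim\sqrt Q/(Q+J_u)<\infty$.
\end{defi}

A homogeneous ideal satisfying Condition A has a homogeneous primary decomposition
\begin{equation}\label{eq:primary}
I=I_0\cap I_1\cap\cdots\cap I_m,\qquad Z(I_j)=\C u_j\quad(1\leq j\leq m).
\end{equation}
The components $I_1,\ldots,I_m$ are uniquely determined. The ideal $I_0$ is an embedded component at the origin, or the whole ring if there is none. In either case it contains all homogeneous polynomials of large degree.

\begin{thm}[{\cite[Theorems 1.2 and 1.4]{WZ2}}]\label{thm:main}
Suppose $I$ is a homogeneous ideal and $\cN=\cH\ominus[I]$ is infinite dimensional. Then $\cN$ is essentially normal if and only if
\begin{itemize}
\item[1)] $I$ satisfies Condition A, and
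\item[2)] the components $I_1,\ldots,I_m$ in \eqref{eq:primary} are essentially quasi-prime.
\end{itemize}
\end{thm}

In \cite{WZ2}, sufficiency is built up in three stages: the distinguished case, which rests on the explicit Bergman space model of \cite{WZ1}; a single primary ideal; and the asymptotic orthogonality of different components. Necessity is obtained from series expansions and asymptotic norm computations in the quotient module.

We need none of these. Items 1) and 2) together say that each face of $\partial\D^d$ carries at most one zero of $I$, counted with its multiplicity along the face. Both are forced by one pair of test vectors. Conversely, they imply that $\sum_lS_{a_l}S_{b_l}^*$ is compact whenever $\sum_la_l\bar b_l$ vanishes on $Z(I)\cap\partial\D^d$. On this set $\bar z_i$ is a quotient $q_i/p$ of polynomials. It follows that $S_{z_i}^*=S_p^{-1}S_{q_i}$ in the Calkin algebra, and the right side commutes with every $S_{z_j}$. Only textbook results are used, chiefly the Nullstellensatz, primary decomposition, the Krein--Milman theorem and the GNS construction.

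\begin{rem}
Several steps have precedents.
\begin{itemize}
\item[1)] The closest in method is the recent work of Guo, Wang and Zhu \cite{GWZ} on arbitrary ideals in $H^2(\D^2)$. They count zeros on faces, use product test vectors of the kind in our Lemma \ref{lem:test} (an idea they credit to Guo and Wang), and use irreducible representations and unimodular eigenspaces, as our Lemma \ref{lem:compact} does. Their proof of sufficiency starts from the compactness of $[S_{z_1}^*,S_{z_2}]$, which is automatic in their setting but not when $d\geq3$. We work instead with the Toeplitz algebra of the whole space, whose description by boundary faces goes back to Douglas and Howe \cite{DH}, and return to $\cN$ through the identity $\bar z_i=q_i/p$.
\item[2)] The open mapping argument in Proposition \ref{prop:A} is adapted from \cite[Lemma 2.4]{WZ2}. The treatment of $\ker S_p$ in Theorem \ref{thm:suff} follows \cite[Lemma 3.3]{WZ2}, where the ideal is primary and $p$ is linear.
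\end{itemize}
\end{rem}

Section 2 derives Condition A from essential normality. Section 3 proves sufficiency, and Section 4 completes the proof of Theorem \ref{thm:main}. In Section 5 we recover the statements of \cite{WZ2} on K-homology. From now on $I$ is homogeneous and $\dim\cN=\infty$, so that $Z(I)$ contains a line.

\section{The variety and the faces of the polydisc}

We first fix some notation. For a nonempty $\Lambda\subset\{1,\ldots,d\}$ write $z=(z_\Lambda,w)$, where $w=z_{\Lambda^c}$. Then $\cH=\cH(\D^\Lambda)\otimes\cH(\D^{\Lambda^c})$. Each $\zeta\in\T^\Lambda$ determines a \emph{face} of the polydisc and a \emph{slice} of the ideal,
$$F_\zeta=\{\zeta\}\times\D^{\Lambda^c},\qquad I(\zeta)=\{g(\zeta,\cdot):g\in I\}.$$
The faces partition $\partial\D^d$, and $I(\zeta)$ is an ideal of $\C[w]$. Let $\fm_v=\{f\in\C[w]:f(v)=0\}$. If $\Lambda^c$ is empty, then $F_\zeta$ is a point, $\C[w]=\cH(\D^{\Lambda^c})=\C$ and $\fm_v=0$.

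Suppose $Z(I)$ is a finite union of distinct lines $\C u_j$, with $u_j\in\partial\D^d$. For $\lambda,\mu\in\T$, the points $\lambda u_i$ and $\mu u_j$ lie in the same face exactly when $\Lambda(u_i)=\Lambda(u_j)=\Lambda$ and $\lambda(u_i)_\Lambda=\mu(u_j)_\Lambda$. Hence Condition A is equivalent to the following:
\begin{equation}\label{eq:A}
Z(I)\text{ is a finite union of lines and meets each face in at most one point.}
\end{equation}

Recall that the monomials form an orthogonal basis of $\cH$, and that the normalized kernels $k_\lambda=K_\lambda/\|K_\lambda\|$ tend weakly to $0$ as $\lambda$ tends to the boundary. The next lemma is the only operator theory needed for necessity.

\begin{lem}\label{lem:test}
Suppose $\cN$ is essentially normal and $(\zeta,v)\in Z(I)\cap F_\zeta$. If $\xi\in\cH(\D^{\Lambda^c})$ is orthogonal to $I(\zeta)$, then $\xi$ is orthogonal to $\fm_v$.
\end{lem}
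\begin{proof}
For $0<r<1$ put $\xi_r(w)=\xi(rw)$ and
$$x_r=k_{r\zeta}\otimes K_{rv},\qquad y_r=k_{r\zeta}\otimes\xi_r.$$
Since $(r\zeta,rv)\in Z(I)$, we have $x_r\in\cN$. Also $y_r\in\cN$, because for homogeneous $g\in I$ of degree $n$,
$$\langle g,K_{r\zeta}\otimes\xi_r\rangle=\langle g(r\zeta,\cdot),\xi_r\rangle=\langle g(r\zeta,r\,\cdot),\xi\rangle=r^n\langle g(\zeta,\cdot),\xi\rangle=0.$$
As $r\to1$ we have $\xi_r\to\xi$ and $K_{rv}\to K_v$ in norm. So $x_r$ and $y_r$ are bounded, and $x_r\to0$ weakly. For $f\in\fm_v$, the compactness of $[S_f^*,S_f]$ gives
$$\|S_fx_r\|^2=|f(rv)|^2\|x_r\|^2+\langle[S_f^*,S_f]x_r,x_r\rangle\longrightarrow0.$$
Therefore
$$\langle fK_v,\xi\rangle=\lim_{r\to1}\langle fK_{rv},\xi_r\rangle=\lim_{r\to1}\langle S_fx_r,y_r\rangle=0.$$
The function $1/K_v$ is analytic near the closed polydisc, so it is a uniform limit of polynomials $f_n$ there. Replacing $f$ by $ff_n\in\fm_v$ and letting $n\to\infty$, we get $\langle f,\xi\rangle=0$.
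\end{proof}

\begin{prop}\label{prop:A}
If $\cN$ is essentially normal, then $I$ satisfies Condition A.
\end{prop}
\begin{proof}
We verify \eqref{eq:A}. If $(\zeta,v)$ and $(\zeta,v')$ lie in $Z(I)\cap F_\zeta$, then Lemma \ref{lem:test} with $\xi=K_{v'}$ gives $v'=v$.

Let $V$ be an irreducible component of $Z(I)$. It is a cone of positive dimension. For any $z\neq0$ put $\Lambda(z)=\{i:|z_i|=\max_k|z_k|\}$. Among the nonzero regular points of $V$ choose $u$ for which $\Lambda=\Lambda(u)$ has the fewest elements, and scale it so that $u\in\partial\D^d$. On a small connected neighbourhood $U$ of $u$ in the regular part of $V$ we have $\Lambda(z)\subset\Lambda$ by continuity, and hence $\Lambda(z)=\Lambda$.

Fix $i\in\Lambda$. For $k\in\Lambda$ the analytic function $z_k/z_i$ has modulus one on $U$, so it is constant. Thus for $z\in U$ the point $(u_i/z_i)z$ of $Z(I)$ lies in the same face as $u$, and must equal $u$. Hence $U\subset\C u$, and $V=\C u$ by irreducibility.
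\end{proof}

\section{Essential normality from the algebraic conditions}

In this section we prove that items 1) and 2) are sufficient. We begin by expressing them in terms of slices.

\begin{lem}\label{lem:slice}
Let $u=(\zeta,v)\in F_\zeta$, and let $Q$ be a homogeneous ideal with $Z(Q)=\C u$. Then $Q$ is essentially quasi-prime if and only if $Q(\zeta)=\fm_v$.
\end{lem}
\begin{proof}
Fix $i\in\Lambda$, and put $t=\bar u_iz_i$ and $h_k=z_k-u_kt$. The $h_k$ generate $\sqrt Q$, and those with $k\in\Lambda$ generate $J_u$. So the graded module $\sqrt Q/(Q+J_u)$ is generated by the $h_k$ with $k\notin\Lambda$. It is finite dimensional exactly when a power of the ideal $(z_1,\ldots,z_d)=\sqrt Q+(t)$ annihilates it, and a power of $\sqrt Q$ always annihilates it. Hence $Q$ is essentially quasi-prime if and only if
\begin{equation}\label{eq:power}
\text{for each }k\notin\Lambda\text{ there is }n\text{ with }t^nh_k\in Q+J_u.
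\end{equation}

The substitution $z_\Lambda=\zeta$ sends $J_u$ to $0$, $t$ to $1$ and $h_k$ to $z_k-u_k$. Thus \eqref{eq:power} gives $\fm_v\subset Q(\zeta)$, and the reverse inclusion holds because $u\in Z(Q)$.

Conversely, let $k\notin\Lambda$ and suppose $z_k-u_k=g(\zeta,\cdot)$ with $g\in Q$. After multiplying the homogeneous parts of $g$ by powers of $t$, we may assume that $g$ is homogeneous, of degree $n+1$ say. Then $g-t^nh_k$ is homogeneous and vanishes where $z_\Lambda=\zeta$. It therefore vanishes on the subspace $\C\zeta\times\C^{\Lambda^c}$, whose ideal is $J_u$. This proves \eqref{eq:power}.
\end{proof}

\begin{lem}\label{lem:factor}
Assume 1) and 2), and let $\zeta\in\T^\Lambda$ with $\Lambda\neq\emptyset$. There is a finite, possibly empty, product $c$ of factors $z_k-\lambda$, with $k\notin\Lambda$ and $|\lambda|\geq1$, such that either $c\in I(\zeta)$, or $c\,\fm_v\subset I(\zeta)$ for some $(\zeta,v)\in Z(I)\cap F_\zeta$.
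\end{lem}
\begin{proof}
We have $I(\zeta)\supset I_0(\zeta)I_1(\zeta)\cdots I_m(\zeta)$. Each $I_j(\zeta)$ has at most one zero in $\C^{\Lambda^c}$, since a line through the origin meets $\{z_\Lambda=\zeta\}$ at most once. If $Z(I_j)$ misses $F_\zeta$, this zero is absent or lies outside $\D^{\Lambda^c}$. By the Nullstellensatz, $I_j(\zeta)$ then contains $1$ or a power of a factor of the stated kind. By \eqref{eq:A}, at most one $Z(I_j)$ meets $F_\zeta$. If it does so at $(\zeta,v)$, then $I_j(\zeta)=\fm_v$ by Lemma \ref{lem:slice}, as $J_u$ is unchanged when $u$ is multiplied by a unimodular constant. Taking the product over $j$ proves the lemma.
\end{proof}

Let $\cT$ be the unital $C^*$-algebra generated by $M_{z_1},\ldots,M_{z_d}$ on $\cH=\cH(\D)^{\otimes d}$. On $\cH(\D)$, multiplication by $z$ is a weighted shift with weights $\sqrt{(n+1)/(n+\nu)}$. It is an irreducible contraction, and is unitary modulo compacts but not unitary. Its $C^*$-algebra therefore contains the compact operators. Consequently $\cT$ contains the algebra $\cK_i$ of operators that act as a compact operator in the $i$-th tensor factor and as the identity in the others. The products in $\cK_1\cdots\cK_d$ span a dense subspace of the compact operators on $\cH$.

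Write $X=Z(I)\cap\partial\D^d$. The following lemma is the main step.

\begin{lem}\label{lem:compact}
Assume 1) and 2). If finitely many polynomials $a_l,b_l$ satisfy $\sum_la_l\bar b_l=0$ on $X$, then $\sum_lS_{a_l}S_{b_l}^*$ is compact.
\end{lem}
\begin{proof}
This operator is the compression to $\cN$ of $A=\sum_lM_{a_l}M_{b_l}^*\in\cT$. By the spectral theorem for its real and imaginary parts, it is compact if $\langle Ae_n,e_n\rangle\to0$ for every orthonormal sequence $\{e_n\}$ in $\cN$. Let $\Sigma$ be the set of states of $\cT$ that vanish on the compact operators and on $M_gM_g^*$ for all $g\in I$. Every weak$^*$ cluster point of the states $\langle\,\cdot\,e_n,e_n\rangle$ lies in $\Sigma$. So it suffices to show that $\varphi(A)=0$ for $\varphi\in\Sigma$.

The set $\Sigma$ is convex and weak$^*$ compact. Since it is defined by vanishing on positive elements, its extreme points are pure states. By the Krein--Milman theorem we may assume that $\varphi$ is pure. Its GNS representation $\rho$ on a Hilbert space $L$ is then irreducible, and $\varphi=\langle\rho(\cdot)\eta,\eta\rangle$ for a unit vector $\eta$. The compact operators form an ideal on which $\varphi$ vanishes, so $\rho$ annihilates them. With $T_i=\rho(M_{z_i})$ we also have
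\begin{equation}\label{eq:eta}
\|g(T)^*\eta\|^2=\varphi(M_gM_g^*)=0,\qquad g\in I.
\end{equation}
Let $\Lambda$ be the set of $i$ for which $T_i$ is a scalar $\zeta_i\in\T$. We make two observations.

First, \emph{$\Lambda$ is not empty.} The closed span of $\rho(\cK_i)L$ reduces $\rho$, so it is $0$ or $L$. It cannot be $L$ for every $i$, because $\rho(\cK_1\cdots\cK_d)=0$. Hence $\rho(\cK_i)=0$ for some $i$. Then $T_i$ is unitary and commutes with every $T_k$ and $T_k^*$, so it is a scalar.

Second, \emph{$(T_k-\lambda)^*$ is injective if $k\notin\Lambda$ and $|\lambda|\geq1$.} Since $T_k$ is a contraction, this is clear for $|\lambda|>1$, while for $|\lambda|=1$ we have $\ker(T_k-\lambda)^*=\ker(T_k-\lambda)$. This space reduces $T_k$. It also reduces each $T_i$ with $i\neq k$, since $T_i$ and $T_i^*$ commute with $T_k$. It is not $L$ because $k\notin\Lambda$, so it is $0$.

Now take $c$ from Lemma \ref{lem:factor} for $\zeta=(\zeta_i)_{i\in\Lambda}$. Then $c(T)^*$ is injective. If $f\in\C[w]$ and $cf\in I(\zeta)$, then $c(T)^*f(T)^*\eta=0$ by \eqref{eq:eta}, and so $f(T)^*\eta=0$. This is impossible for $f=1$, so the second alternative of Lemma \ref{lem:factor} holds, and $f(T)^*\eta=0$ for all $f\in\fm_v$. Thus the point $u=(\zeta,v)\in X$ satisfies $T_i^*\eta=\bar u_i\eta$ for every $i$, and
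$$\varphi(A)=\sum_l\langle b_l(T)^*\eta,a_l(T)^*\eta\rangle=\sum_la_l(u)\overline{b_l(u)}=0.$$
The lemma is proved.
\end{proof}

\begin{thm}\label{thm:suff}
If 1) and 2) hold, then $\cN$ is essentially normal.
\end{thm}
\begin{proof}
No two of $u_1,\ldots,u_m$ are proportional. So for each $j$ and each $n\geq m-1$, some product of $n$ linear forms equals $1$ at $u_j$ and $0$ at the other $m-1$ points. Taking linear combinations, we find homogeneous polynomials $p$ of degree $m$ and $q_1,\ldots,q_d$ of degree $m-1$ such that $p=1$ and $q_i=\bar z_i$ at every $u_j$. Since $X=\bigcup_j\T u_j$, homogeneity gives
$$p\bar p=1,\qquad p\bar z_i=q_i\qquad\text{on }X.$$
Let $s_f$ be the image of $S_f$ in the Calkin algebra. By Lemma \ref{lem:compact},
\begin{equation}\label{eq:calkin}
s_ps_p^*=1,\qquad s_ps_{z_i}^*=s_{q_i}.
\end{equation}

By the first identity, the range of $S_p$ is closed and of finite codimension. The kernel of $S_p$ is the closed span of its homogeneous elements, and such an element $f$ satisfies $pf\in I$. For $j\geq1$ the ideal $I_j$ is primary and $p\notin\sqrt{I_j}$, so $f\in I_j$. If $\deg f$ is large, then also $f\in I_0$, and so $f\in I\cap\cN=0$. Thus the kernel is finite dimensional, and $S_p$ is Fredholm.

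The second identity now reads $s_{z_i}^*=s_p^{-1}s_{q_i}$, and this element commutes with every $s_{z_j}$.
\end{proof}

\section{The primary components of the ideal}

It remains to prove the necessity of item 2), for which we return to Lemma \ref{lem:test}. By Proposition \ref{prop:A}, the decomposition \eqref{eq:primary} is available whenever $\cN$ is essentially normal.

\begin{prop}\label{prop:qp}
If $\cN$ is essentially normal, then $I_1,\ldots,I_m$ are essentially quasi-prime.
\end{prop}
\begin{proof}
Fix $j\geq1$ and write $u_j=(\zeta,v)\in F_\zeta$. The only zero of $I_j(\zeta)$ is $v$, so $\fm_v^n\subset I_j(\zeta)\subset\fm_v$ for some $n$. Let $\ell$ be any linear functional on $\C[w]$ that annihilates $I_j(\zeta)$. Since it annihilates $\fm_v^n$, it is a linear combination of derivatives of order less than $n$ at the interior point $v$. Hence $\ell=\langle\cdot,\xi\rangle$ for some $\xi\in\cH(\D^{\Lambda^c})$. As $I(\zeta)\subset I_j(\zeta)$, Lemma \ref{lem:test} shows that $\ell$ annihilates $\fm_v$. Therefore $I_j(\zeta)=\fm_v$, and Lemma \ref{lem:slice} applies.
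\end{proof}

Proposition \ref{prop:A}, Theorem \ref{thm:suff} and Proposition \ref{prop:qp} together prove Theorem \ref{thm:main}. Slices also explain the pair of examples in \cite[Section 4]{WZ2}.

\begin{exam}
In $\C[z_1,z_2,z_3]$ let
$$I^{\pm}=\big((z_1-z_2)^2,\ z_3(z_1\pm z_2),\ z_3^2\big).$$
Both ideals have the variety $\C(1,1,0)$. At $\zeta=(1,1)$ we find $I^+(\zeta)=(z_3)$ and $I^-(\zeta)=(z_3^2)$. A component at the origin has no effect on a slice. So by Lemma \ref{lem:slice} and Theorem \ref{thm:main}, $[I^+]^\perp$ is essentially normal and $[I^-]^\perp$ is not.
\end{exam}

\section{K-homology of the quotient module}

The polynomial $p$ from Theorem \ref{thm:suff} also yields the results of \cite[Section 5]{WZ2}. Let $C^*(\cN)$ be the unital $C^*$-algebra generated by the $S_{z_i}$ and the ideal $\cK$ of compact operators on $\cN$.

\begin{cor}
If $\cN$ is essentially normal, then the joint essential spectrum of $(S_{z_1},\ldots,S_{z_d})$ is $X$, and the extension
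$$0\to\cK\to C^*(\cN)\to C(X)\to0$$
does not split.
\end{cor}
\begin{proof}
We have $s_g=0$ for $g\in I$, and $s_ps_p^*=1$ by \eqref{eq:calkin}. So the joint spectrum of the commuting normal elements $s_{z_i}$ lies in $Z(I)\cap\{|p|=1\}=X$. Conversely, for $u\in X$ the unit vectors $k_{ru}\in\cN$ tend weakly to $0$ as $r\to1$, while $(S_{z_i}-u_i)^*k_{ru}\to0$ for every $i$. Hence $u$ is in the joint spectrum.

Let $\cN_n$ be the homogeneous part of $\cN$ of degree $n$. It is nonzero because $Z(I)$ contains a line. Since $S_p$ is Fredholm, it maps $\cN_n$ bijectively onto $\cN_{n+m}$ for all large $n$. For such $n$,
$$\operatorname{Ind}S_p=\sum_{k<n}\dim\cN_k-\sum_{k<n+m}\dim\cN_k<0.$$
A splitting would make $S_p$ a compact perturbation of a normal operator, and its index would be $0$.
\end{proof}

\end{document}
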